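\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Mb}{\overline M_{0,2r}}
\newcommand{\Gb}{\overline\Gamma}
\DeclareMathOperator{\ord}{ord}

\title[Points on a line and rational curves on $\F_n$]
{Configurations of points on a line and the enumeration of rational
curves on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the enumeration of rational curves on the
ruled surfaces $S=\F_n$, $n\ge1$. For a divisor class $D$ put
$$r_0(D)=-(K_S\cdot D)-1,$$
and let $N(D)$ be the number of irreducible rational curves in $|D|$
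through $r_0(D)$ general points. This is the degree of the Severi variety
of rational curves in $|D|$.

Caporaso and Harris \cite{CH1} found a recursion determining all these
numbers on $\F_2$, a closed formula for one class on each $\F_n$, and a
formula for an arbitrary class in terms of curves tangent to the negative
section $E$. The difficulty is to decide which curves containing $E$ are
limits of irreducible rational curves, and with what multiplicities. We
settle this by an elementary argument and deduce all three formulas, the
last with a corrected coefficient (see \S\ref{summary}).

\subsection{The general strategy: recording only the roots}

We keep the plan that \cite{CH1} adapts from Kontsevich and Manin
\cite{KM}: take the one-parameter family of rational curves through
$r_0(D)-1$ points, and equate the numbers of zeroes and poles of a function
built from cross-ratios. We change the space in which the family is
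completed.

A parametrized curve in $S$ is a pair of rational functions $x,y$ on
$\PP^1$. These are determined by their value at one point together with
their zeroes and poles, which we call the \emph{roots}. Our family is
therefore a curve $\Gamma$ in a space of configurations of points on a
line, and we take its closure among stable pointed curves. That space is
smooth, and every function we need is locally a unit times a monomial.
Counting roots then gives the list of limits (Proposition~\ref{limits}).
Generic smoothness reduces the local equations of $\Gamma$ to
$\epsilon_1^{m_1}=\dots=\epsilon_t^{m_t}$, which gives their existence and
their multiplicities together (Proposition~\ref{local}). Beyond basic
algebraic geometry we use only the moduli space of stable pointed rational
curves, recalled in \S\ref{setup}.

The earlier approaches need considerably more. The proof in \cite{CH1}
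studies tangent spaces to Severi varieties and the versal deformation of a
higher tacnode. The second proof of the $\F_2$ recursion, in \cite{CH2},
quotes the local analysis of \cite{CH1}. Abramovich and Bertram \cite{AB}
and Vakil \cite{V} compute $N(D)$ using moduli of stable maps and their
deformation theory. Floor diagrams \cite{BM} give the closed formula
quickly, once Mikhalkin's correspondence theorem \cite{M} is granted.

The closest work is tropical. Following Gathmann and Markwig \cite{GM},
Franz and Markwig \cite{FM} proved a Kontsevich-type recursion on $\F_2$,
and Ebrahimian \cite{Eb} proved one on $\F_n$. That route uses intersection
theory on a tropical moduli space, determinant computations for the
multiplicities, and a correspondence theorem to return to complex curves.
We need none of the three, because we never degenerate the point
conditions. We do borrow several ideas. The map $h$ in
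Proposition~\ref{limits} is the usual tropicalization, and the region with
two roots found there is the ``string'' of \cite{GM,FM}. The description
of curves by their roots is used by Ranganathan \cite{R} and Tyomkin
\cite{T}, and the latter works with coordinates on a rooted tree, as we do.
Local equations of the above shape are familiar from \cite{CH3,V}.

\subsection{A sample calculation}

We illustrate the method on the class $2C$ on $\F_2$, where $C$ is a
section disjoint from $E$; the orders quoted are computed in
\S\ref{secF2}. Consider rational curves through six points $q_i$, with
preimages $p_i\in\PP^1$ and $p_1=\infty$. Such a curve meets $C$ at four
points $u$ and a fixed fiber $F_0$ at two points $u'$. Set
$$\phi=\prod_{u,u'}(u-u')^2\Big/\prod_u(u-p_2)^4 .$$
This function has order $2$ at each of the $N(2C)$ curves through
$C\cap F_0$. Ten pairs of curves of class $C$ pass through the $q_i$, and
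each pair can be glued in two ways. The order is $4$ for the four pairs
that keep $q_1,q_2$ together, and $-4$ for the other six. Finally, six
limits consist of $E$, the fiber through some $q_i$, and a section. The
order is $-6$ if $i\le2$, and $2$ otherwise. Hence
$2N(2C)+32-48-12+8=0$, and $N(2C)=10$.

\subsection{Notation and terminology}

We work over $\CC$. Let $F$ be the class of a fiber, so that $C^2=n$ and
$E\sim C-nF$. For $D=aC+bF$ we have
$$a=(D\cdot F),\quad b=(D\cdot E),\quad c:=(D\cdot C)=na+b,\quad
r_0(D)=2a+b+c-1 .$$
The letters $a_j,b_j,c_j$ refer in the same way to a class $D_j$. We call
$D$ \emph{admissible} if $a,b\ge0$ and $D\ne0$. Every irreducible curve
other than $E$ has an admissible class, and all sums over classes run over
ordered tuples of admissible classes. Multinomial coefficients with a
negative lower entry are zero.

For $m\ge2$, let $N_m(D)$ be the number of irreducible rational curves in
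$|D|$ that have a branch with contact of order $m$ with $E$ and pass
through $r_0(D)-m+1$ general points. Put $N_1(D)=N(D)$.

Fix two fibers $F_0,F_\infty$. The complement of
$C\cup E\cup F_0\cup F_\infty$ is a torus $T$, with coordinates $x,y$
whose divisors are $F_0-F_\infty$ and $C-E-nF_\infty$. The orders of
$(x,y)$ along the four curves are
$$v_C=(0,1),\qquad v_E=(0,-1),\qquad v_0=(1,0),\qquad v_\infty=(-1,-n).$$
For $v=(i,j)$ we write $\lambda^v=(\lambda^i,\lambda^j)\in T$. A
\emph{character} is a function $\chi=x^ky^l$ with $k,l$ coprime; it
\emph{kills} $v$ if $ki+lj=0$.

The \emph{vector} of a map $f:\PP^1\dashrightarrow T$ at a point $z$ is
$(\ord_z x\circ f,\ \ord_z y\circ f)$. The points with nonzero vector are
the \emph{ends} of $f$. The list of their vectors, which has sum zero, is
the \emph{type} of $f$. Let $\Delta(D)$ be the type consisting of $a$
copies each of $v_0$ and $v_\infty$, $b$ copies of $v_E$, and $c$ copies of
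$v_C$. Let $\Delta_m(D)$ be the result of merging $m$ copies of $v_E$ into
the single vector $mv_E$.

\subsection{Summary of results}\label{summary}

Let $D$ be admissible, with $r=r_0(D)\ge3$. Set
$$\gamma(D_1,D_2)=N(D_1)N(D_2)\left[\binom{r-3}{r_0(D_1)-1}c_1c_2
-\binom{r-3}{r_0(D_1)-2}c_2^2\right].$$

\medskip\noindent
\textbf{Recursion for $\F_2$} (Theorem~\ref{F2}).
\begin{equation}\label{eqF2}
\begin{split}
N(D)={}&\frac12\sum_{D_1+D_2=D}\gamma(D_1,D_2)(D_1\cdot D_2)\\
&+\sum_{D_1+D_2=D-E}\gamma(D_1,D_2)(D_1\cdot E)(D_2\cdot E).
\end{split}
\end{equation}
The only admissible class on $\F_2$ with $r<3$ is $F$, and $N(F)=1$ is the
initial value of the recursion.

\medskip\noindent
\textbf{Closed formula for $2C$ on $\F_n$} (Theorem~\ref{2C}).
\begin{equation}\label{eq2C}
N(2C)=\sum_{k=0}^{n-1}(n-k)^2\binom{2n+2}{k}.
\end{equation}

\medskip\noindent
\textbf{Formula for $\F_n$} (Theorem~\ref{Fn}). Given classes
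$D_1,\dots,D_t$ and positive integers $m=(m_1,\dots,m_t)$, put
$r_j=r_0(D_j)-m_j+1$ and
$$P=\frac{cc_1}{m_1}+\frac{cc_2}{m_2}-\sum_{j\ge1}\frac{c_j^2}{m_j},
\qquad Q=\frac{(c-c_1)^2}{m_1}+\sum_{j\ge2}\frac{c_j^2}{m_j},$$
\begin{multline*}
\gamma_m(D_1,\dots,D_t)=\prod_j m_jN_{m_j}(D_j)\cdot
\biggl[\frac{P}{(t-2)!}\binom{r-3}{r_1-1,r_2-1,r_3,\dots,r_t}\\
-\frac{Q}{(t-1)!}\binom{r-3}{r_1-2,r_2,\dots,r_t}\biggr].
\end{multline*}
Then
\begin{equation}\label{eqFn}
\begin{split}
nN(D)={}&\sum_{D_1+D_2=D}\gamma(D_1,D_2)(D_1\cdot D_2)\\
&+\sum_{t=2}^n\ \sum_{\substack{D_1+\dots+D_t=D-E\\ m_1+\dots+m_t=n}}
\gamma_m(D_1,\dots,D_t)\prod_{j:\,m_j=1}(D_j\cdot E).
\end{split}
\end{equation}

Formulas \eqref{eqF2} and \eqref{eq2C} are Theorems 3.2 and 3.3 of
\cite{CH1}. Formula \eqref{eqFn} is Theorem 3.4 there, with the
coefficient corrected. The arXiv version states that theorem without a
derivation, and it cannot hold as printed: for $D=C$ on $\F_3$ the only
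term comes from three fibers, and the printed coefficient gives $3N(C)=1$.

\section{Degenerations of rational curves}

In this section we find the limits of our family and its local equations
at each of them.

\subsection{Curves through general points}\label{general}

A map with ends $z_i\ne\infty$ and vectors $v_i$ has the form
\begin{equation}\label{param}
f(z)=q\prod_i(z-z_i)^{v_i},\qquad q=f(\infty)\in T .
\end{equation}
We count maps up to reparametrization. For a given $D$ only finitely many
types will occur, and we take points $q_i\in T$ that are general with
respect to all of them. A nonconstant map with $k$ ends is \emph{rigid} if
it passes through $k-1$ of the $q_i$.

\begin{lm}\label{dim}
1. A nonconstant map with $k$ ends passes through at most $k-1$ of the
$q_i$. There are finitely many rigid maps of each type.

2. A rigid map with at least one primitive vector is birational onto its
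image, and the $q_i$ on it are smooth points of the image.

3. Let $f,f'$ be rigid maps through disjoint sets of the $q_i$. Their
images meet transversely in $T$. If a character $\chi$ kills the vectors at
an end $z$ of $f$ and an end $z'$ of $f'$, then
$\chi(f(z))\ne\chi(f'(z'))$.
\end{lm}

\begin{proof}
By \eqref{param}, the maps of a given type depend on $2+k-3=k-1$
parameters. This proves part 1.

Suppose that $f$ factors through a cover $\PP^1\to\PP^1$ of degree greater
than one. An end with primitive vector is unramified, so it has the same
image as some other end. The second factor then has fewer than $k$ ends,
and $f$ is not rigid by part 1. Next, birational maps together with $k-1$
points of the image, one of them singular, depend on at most $2k-3$
parameters. They cannot account for a general point of $T^{k-1}$. This
proves part 2.

For part 3, translate the second set of points, and with it the finitely
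many maps $f'$, by a general $g\in T$. This multiplies
$\chi(f'(z'))\in\CC^*$ by $\chi(g)$. It also makes the intersection
transverse, by generic smoothness of $(z,z')\mapsto f(z)/f'(z')$. The
assertions are constructible conditions on the $q_i$ that hold on a dense
set, so they hold in general.
\end{proof}

A curve of class $D$ has intersection number $r_0(D)+1$ with
$C+E+F_0+F_\infty$, and any coincidence among these intersections on its
normalization lowers the number of ends. So Lemma~\ref{dim} shows that
$N(D)$ and $N_m(D)$ are the numbers of rigid maps of types $\Delta(D)$ and
$\Delta_m(D)$ through given points. Since the automorphisms of $S$ act
transitively on $S\setminus E$, we may also put one of the $r_0(D)$ points
at $C\cap F_0$. Hence:
\begin{itemize}
\item[$(*)$] $N(D)$ is the number of rigid maps through $r_0(D)-1$ given
points whose type is $\Delta(D)$ with one $v_C$ and one $v_0$ merged into
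$v_C+v_0$.
\end{itemize}

\subsection{The basic set-up}\label{setup}

Let $D$ be admissible with $r=r_0(D)\ge3$, and fix general points
$q_1,\dots,q_{r-1}$. Mark $2r$ distinct points on $\PP^1$: points
$p_1,\dots,p_{r-1}$, and $r+1$ \emph{roots} $z_i$, to which we assign the
vectors $v(z_i)$ of $\Delta(D)$. Put $p_1=\infty$ and define $f$ by
\eqref{param}, with $q=q_1$. The conditions
\begin{equation}\label{gamma}
f(p_i)/f(p_1)=q_i/q_1,\qquad 2\le i\le r-1,
\end{equation}
are $2r-4$ scalar equations on the $(2r-3)$-dimensional moduli space
$M_{0,2r}$. Their right sides are general, so they define a smooth curve
$\Gamma$, possibly empty. Let $\Gb$ be its closure in $\Mb$.

We recall that the moduli space $\Mb$ of stable pointed rational curves is
smooth and projective \cite{Kn}, with the following standard coordinates
near a point $[Y]$. On each component $w$ of $Y$ choose a coordinate $z_w$
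that puts the special point (node or marked point) leading to $p_1$ at
$\infty$, and two other special points at $0$ and $1$. We say ``beyond''
for ``on the side away from $p_1$''. If $w'$ lies just beyond the node $e$
of $w$ at $z_w=\zeta_e$, smooth this node by setting
$$z_w=\zeta_e+\epsilon_ez_{w'} .$$
The $\epsilon_e$ and the positions of the remaining special points are
local coordinates, and the boundary is $\prod\epsilon_e=0$.

Let $z$ be the coordinate of the component containing $p_1$. By
substitution, any two marked points $u,u'\ne p_1$ satisfy, in this
coordinate,
\begin{equation}\label{diff}
u-u'=\text{unit}\cdot\prod_{e:\ u,u'\text{ both beyond }e}\epsilon_e .
\end{equation}
Let $v_e$ be the sum of the vectors of the roots beyond $e$.

\begin{lm}\label{components}
Let $w$ be a component of $Y$, and divide $f$ by
$\prod\epsilon_e^{v_e}$, taken over the nodes between $p_1$ and $w$. As a
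function of $z_w$ and of the local coordinates, the quotient is a
holomorphic map to $T$ away from the nodes and roots. Call its value at
$[Y]$ the map $f_w$.

1. The vector of $f_w$ at a special point is the sum of the vectors of the
roots lying in that direction.

2. If $w,w'$ meet at $e$ and $\chi$ kills $v_e$, then $\chi\circ f_w$ and
$\chi\circ f_{w'}$ agree at $e$.
\end{lm}

\begin{proof}
As in \eqref{diff}, write each factor $z-z_i$ of \eqref{param} as a
monomial in the $\epsilon_e$ times a holomorphic function of $z_w$. The
monomials multiply to $\prod\epsilon_e^{v_e}$. At $[Y]$ the holomorphic
function is $z_w-\zeta$ if $z_i$ is reached from $w$ through the special
point $\zeta\neq\infty$, and is a nonzero constant otherwise. As the
vectors of all the roots add up to zero, this gives part 1.

For part 2, let $w'$ be beyond $e$. A root that is not beyond $e$
contributes the same value at $e$ on both sides. The roots beyond $e$
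contribute $z_w-\zeta_e$ on $w$ and monic linear functions on $w'$. Their
exponents in $\chi\circ f$ add up to zero, so together they contribute $1$
on both sides.
\end{proof}

\subsection{The limits}

A \emph{degenerate curve} will mean a curve of one of the following three
kinds. In each, the $X_j$ are lines with rigid maps, among which the points
$q_1,\dots,q_{r-1}$ are partitioned, and $p_i$ is the preimage of $q_i$.

\begin{itemize}
\item[I.] The type of $X_1$ is $\Delta(D)$ with two vectors merged. Their
sum is nonzero, and they are not the pair $v_0,v_\infty$. A line carrying
the two roots is attached at the merged end.
\item[II.] The types of $X_1,X_2$ are $\Delta(D_1),\Delta(D_2)$, where
$D_1+D_2=D$. They are glued at a point where their images meet.
\item[III.] The types of $X_1,\dots,X_t$ $(t\ge1)$ are $\Delta_{m_j}(D_j)$,
where $\sum D_j=D-E$ and $\sum m_j=n$. Each $X_j$ is glued to $E$ at an end
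with vector $m_jv_E$. The component $E$ carries the two roots $E\cap F_0$
and $E\cap F_\infty$.
\end{itemize}

All other ends of the $X_j$ are roots. By Lemma~\ref{dim} these are stable
curves, and in case II there are exactly $(D_1\cdot D_2)$ choices of gluing
point, all in $T$. Labelling the roots gives a point of $\Mb$. This point
determines the maps on the $X_j$, since each $X_j$ carries some $p_i$, and
these maps are birational. So each degenerate curve gives $a!^2\,b!\,c!$
points of $\Mb$, not shared with any other. The one exception is case I
with two equal vectors merged, where it gives half as many.

\begin{prop}\label{limits}
Every point $[Y]$ of $\Gb\setminus\Gamma$ is a labelled degenerate curve.
\end{prop}

\begin{proof}
Choose a branch of $\Gb$ at $[Y]$, with parameter $\tau$. Let $G$ be the
dual tree of $Y$, with the edge $e$ given length $\ord_\tau\epsilon_e>0$
and with a half-line attached for each root. Define a piecewise linear map
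$h:G\to\R^2$ that vanishes at the vertex carrying $p_1$, and whose outgoing
slopes at each vertex $w$ are the vectors of $f_w$. It is \emph{harmonic}:
the outgoing slopes at each vertex add up to zero.

After multiplying the $f_w$ by constants, which preserves
Lemma~\ref{components}, we have $f_w=\lim\tau^{-h(w)}f$. If $w$ carries
$p_i$, it follows that $h(w)=0$ and $f_w(p_i)=q_i$.

Let $X_1,\dots,X_t$ be the vertices at which $h=0$ and $f_w$ is not
constant, and let $k_j$ be the number of ends of $X_j$. Every $q_i$ lies on
the image of some $X_j$. Indeed, if $p_i$ lies on a component with $f_w$
constant, walk from it toward a root until the map is first nonconstant.
The edges crossed have vector zero, so neither $h$ nor the value $q_i$
changes. By Lemma~\ref{dim},
\begin{equation}\label{lower}
r-1\le\sum(k_j-1).
\end{equation}

\smallskip\noindent\emph{Step 1: the rest of the tree.}
Call the connected components of $G\setminus\{X_1,\dots,X_t\}$
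\emph{regions}, and the places where a region abuts the $X_j$ its
\emph{entrances}. For a root $z_i$ in a region $U$, let $g_i$ be the real
harmonic function on $U$ that vanishes at the entrances, has slope $1$ on
the half-line of $z_i$, and has slope $0$ on the other half-lines. By the
maximum principle $g_i$ exists, is unique, and is positive on $U$. Its
slopes $\alpha_{ij}$ at the entrances add up to $1$, by harmonicity.
Uniqueness gives $h=\sum g_i\,v(z_i)$ on $U$. So the vector of $X_j$ at its
entrance to $U$ is
\begin{equation}\label{entrance}
\sum_{z_i\in U}\alpha_{ij}\,v(z_i),\qquad
\alpha_{ij}>0,\quad\sum_j\alpha_{ij}=1 .
\end{equation}

If $U$ has no roots, all its vectors vanish and all its components map to a
single point. It then carries at most one $p_i$, so by stability it has at
least two entrances.

If $U$ has exactly one root, it has only one entrance, because
\eqref{entrance} is integral and $v(z_i)$ is primitive. It carries no
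$p_i$, because $h\ne0$ on $U$. By stability it is a bare half-line.

\smallskip\noindent\emph{Step 2: counting roots.}
Let $\nu$ be the number of regions with two or more roots.

If $\nu=0$, then $\sum k_j=r+1$, and \eqref{lower} gives $t\le2$. If $t=1$
there is no region without roots, and $Y$ would be smooth. So $t=2$ and
\eqref{lower} is an equality. Thus $X_1,X_2$ are rigid and no $q_i$ lies on
both. The region joining them therefore carries no $p_i$, and is a single
edge. This is case II.

If $\nu\ge1$, at most $r+1-2\nu$ roots lie on the $X_j$. Since $G$ is a
tree, the $\nu$ regions have at most $t+\nu-1$ entrances in all. Hence
$$r-1\le\sum(k_j-1)\le(r+1-2\nu)+(t+\nu-1)-t=r-\nu .$$
So $\nu=1$ and equality holds throughout. The $X_j$ are then rigid and
partition the $q_i$, and one region $U$ has exactly two roots and abuts
every $X_j$, always with nonzero vector. There is no region without roots,
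as it would close a cycle. No $p_i$ lies in $U$, since the walk described
above would leave $U$ through an entrance with vector zero. If $t=1$,
stability shows that $U$ has a single vertex, and we are in case I or in
case III.

\smallskip\noindent\emph{Step 3: the case $\nu=1$, $t\ge2$.}
Let $v,v'$ be the vectors of the two roots in $U$. The entrance vectors
$\alpha_jv+\alpha'_jv'$ are integral and $0<\alpha_j,\alpha_j'<1$, so
$v,v'$ is not a basis of $\Z^2$. Nor are $v,v'$ parallel. For a character
killing both would kill every vector in $U$. By Lemma~\ref{components} it
would be constant on $U$, and so take the same value at an end of $X_1$ and
an end of $X_2$, contrary to Lemma~\ref{dim}.

The only pair left is $v_0,v_\infty$. Then $\alpha_j-\alpha'_j$ is an
integer, hence zero. The entrance vectors are therefore $m_jv_E$, with
positive integers $m_j=n\alpha_j$ whose sum is $n$.

Let $\Lambda\subset U$ be the path joining the two roots. Since the
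entrance vectors are vertical, the first coordinate $h_1$ of $h$ is
constant on each subtree of $U$ branching off $\Lambda$, and has constant
slope $\pm1$ along $\Lambda$. By stability every vertex of $\Lambda$ has
such a subtree, and every such subtree leads to an entrance, where $h_1=0$.
So $\Lambda$ has just one vertex $w$. The character $x$ is constant on each
subtree. By Lemma~\ref{dim} the subtree therefore leads to only one $X_j$,
and by stability it is a single edge.

Finally, $x\circ f_w$ has one simple zero and one simple pole, so it
identifies $w$ with $E$. By Lemma~\ref{components}, each $X_j$ is attached
at the point where its end meets $E$. This is case III.
\end{proof}

\subsection{The local geometry of $\Gb$}

For a node $e$ of a degenerate curve, put $\ell_e=1$ in cases I and II. In
case III put $\mu=m_1\cdots m_t$, and $\ell_e=\mu/m_j$ for the node on
$X_j$.

\begin{prop}\label{local}
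Every labelled degenerate curve $[Y]$ lies on $\Gb$. The orders of
$\epsilon_e$ on the branches of $\Gb$ at $[Y]$ add up to $\ell_e$.
\end{prop}

\begin{proof}
Let $s$ be the number of nodes of $Y$. The curves with the same marked dual
tree form a smooth stratum $\Sigma$ of dimension $2r-3-s$, cut out locally
by the $\epsilon_e$.

In cases I and II, Lemma~\ref{components} shows that the left sides of all
$2r-4$ equations \eqref{gamma} are units along $\Sigma$. In case III,
number the components so that $p_1\in X_1$. For $p_i\in X_j$ the same lemma
shows that $x(f(p_i))$ is a unit, while $y(f(p_i))$ is a unit times
$\epsilon_j^{m_j}/\epsilon_1^{m_1}$. For each $j\ge2$ choose one $p_i$ on
$X_j$, and divide the $y$-equations of the other points of $X_j$ by its
$y$-equation. The $t-1$ chosen equations read
\begin{equation}\label{binomial}
u_j\,\epsilon_j^{m_j}=\epsilon_1^{m_1},\qquad u_j\text{ a unit},\quad
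2\le j\le t,
\end{equation}
and all the others now prescribe the values of units.

In every case we have $2r-3-s=\dim\Sigma$ equations that prescribe the
values of units. They hold at $[Y]$, by Lemma~\ref{components} and the way
$Y$ was glued. The units do not depend on the $q_i$, and their prescribed
values are general. By generic smoothness they restrict to local
coordinates on $\Sigma$ at $[Y]$. These equations therefore cut out a
smooth germ with coordinates $\epsilon_1,\dots,\epsilon_s$.

This finishes cases I and II. In case III, replace $\epsilon_j$ by
$u_j^{1/m_j}\epsilon_j$ for $j\ge2$. Then \eqref{binomial} identifies the
germ of $\Gb$ with the curve
$$\epsilon_1^{m_1}=\dots=\epsilon_t^{m_t}$$
in $\CC^t$. On this curve $\epsilon_j$ takes each small nonzero value
exactly $\mu/m_j$ times.
\end{proof}

\section{Formulas}

\subsection{A remark on products of cross-ratios}

Write $[C]$ for the formal sum of the roots with vector $v_C$, and define
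$[E],[F_0],[F_\infty]$ likewise. Let $A,B$ be integer combinations of these
sums and of $p_1,p_2$, of degree zero and with disjoint supports. For a
node $e$, let $A_e,B_e$ be their degrees on one side of $e$. The product
$A_eB_e$ does not depend on the side.

\begin{lm}\label{sum}
The sum of $\ell_eA_eB_e$ over all nodes of all degenerate curves is zero.
\end{lm}

\begin{proof}
Let $\phi=\prod(u-u')^{A(u)B(u')}$, where $u,u'\ne p_1$ run over the
supports of $A$ and $B$. This is unchanged by affine changes of $z$, so it
is an invertible function on $M_{0,2r}$. By \eqref{diff} it is locally a
unit times $\prod\epsilon_e^{A_eB_e}$. Its divisor on the normalization of
$\Gb$ has degree zero. Now apply Propositions~\ref{limits}
and~\ref{local}, and divide by $a!^2\,b!\,c!$. The curves with fewer
labellings do not matter: when two equal vectors are merged, $A_eB_e=0$,
because the supports are disjoint.
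\end{proof}

\subsection{The recursion for $\F_2$}\label{secF2}

We leave $n$ arbitrary for the moment, and apply Lemma~\ref{sum} to
$$A=[C]-c\,p_1,\qquad B=[E]+n[F_0]-c\,p_2 .$$

In case I, $A_eB_e$ vanishes unless $v_C$ is merged with $v_E$ or with
$v_0$. The first does not occur, since $v_C+v_E=0$. The second gives
$A_eB_e=n$. By $(*)$ the total is $nN(D)$.

In case II, let $p_1\in X_1$, and compute on the side of $X_2$, using
$b_2+na_2=c_2$. If $p_2\in X_1$, then $A_eB_e=c_2^2$, and the other points
can be distributed in $\binom{r-3}{r_0(D_1)-2}$ ways. If $p_2\in X_2$, then
$A_eB_e=-c_1c_2$, and they can be distributed in
$\binom{r-3}{r_0(D_1)-1}$ ways. Each distribution gives
$N(D_1)N(D_2)(D_1\cdot D_2)$ curves. The total is
$-\sum\gamma(D_1,D_2)(D_1\cdot D_2)$.

In case III, put $c_j'=c_j-c$ if $p_1\in X_j$, and $c'_j=c_j$ otherwise.
Define $c_j''$ in the same way using $p_2$. The component $X_j$ carries
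$b_j-m_j$ roots with vector $v_E$, so $A$ and $B$ have degrees $c'_j$ and
$c_j''-m_j$ on it. Since $\sum c_j'=0$, the curve contributes
$$\sum_j\frac{\mu}{m_j}\,c_j'(c_j''-m_j)=\mu\sum_j\frac{c_j'c_j''}{m_j},$$
which is zero if $t=1$. Altogether,
\begin{equation}\label{master}
nN(D)=\sum_{D_1+D_2=D}\gamma(D_1,D_2)(D_1\cdot D_2)
-\sum_{\text{case III},\ t\ge2}\mu\sum_j\frac{c_j'c_j''}{m_j}.
\end{equation}

Now let $n=2$. In the last sum $t=2$ and $m_1=m_2=1$. With $p_1\in X_1$,
the summand is $2c_2^2$ if $p_2\in X_1$, and $-2c_1c_2$ if $p_2\in X_2$.
The curves are counted as in case II, except that $D_1+D_2=D-E$ and there
are $(D_1\cdot E)(D_2\cdot E)$ ways to glue. Dividing by $2$, we obtain

\begin{thm}\label{F2}
On $\F_2$, the recursion \eqref{eqF2} holds for every admissible class
$D\ne F$.
\end{thm}

\subsection{The class $2C$ on $\F_n$}

Here $a=2$, $b=0$ and $r-1=2n+2$. We apply Lemma~\ref{sum} to
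$$A=[F_0]-2p_1,\qquad B=[C]-n[F_\infty].$$
Up to a constant, $\phi$ is now the product of the values of $y$ at the two
points of the curve on $F_0$. Comparing its zeroes and poles amounts to
moving the last point condition onto $E$, which is the first step of the
recursion in \cite{V}.

Case I contributes $N(2C)$, from merging $v_C$ with $v_0$. Case II
contributes nothing, since $B_e=0$. In case III the degree of $B$ on $X_j$
is $m_j$, and the degrees of $A$ on the $X_j$ add up to $-1$, so each curve
contributes $-\mu$. Thus $N(2C)$ is the sum of $\mu$ over the curves in
case III.

For these curves $\sum D_j=C+nF$. Since $m_j\le b_j$ and
$\sum m_j=n=\sum b_j$, we have $m_j=b_j$. The $X_j$ are therefore $k$
fibers, for some $0\le k\le n-1$, and one section of class $C+mF$ having
contact of order $m=n-k$ with $E$. In particular $\mu=m$. The fibers can be
chosen in $\binom{2n+2}{k}$ ways.

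The section is a graph $y=g(x)/(x-\lambda)^m$, with $\deg g\le n+m$,
through the remaining $n+m+2$ points $(x_i,y_i)$. By Lagrange interpolation
such a $g$ exists, and is then unique, exactly when
$$\sum_i\frac{y_i\,(x_i-\lambda)^m}{\prod_{j\ne i}(x_i-x_j)}=0 .$$
The powers $(x_i-\lambda)^m$ span the polynomials of degree at most $m$ in
$\lambda$, and the $y_i$ are general, so there are $m$ distinct solutions.
For none of them is $g(\lambda)=0$, since graphs with that property depend
on only $n+m+1$ parameters. So there are $m$ sections, each counted with
weight $m$, and we have proved

\begin{thm}\label{2C}
The number of irreducible rational curves of class $2C$ on $\F_n$ through
$2n+3$ general points is
$$N(2C)=\sum_{k=0}^{n-1}(n-k)^2\binom{2n+2}{k}.$$
\end{thm}

\subsection{A formula for $\F_n$}

It remains to write out the last sum in \eqref{master}, with $P$, $Q$ and
$r_j$ as in \S\ref{summary}.

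If $p_1,p_2$ lie on one component, call it $X_1$. The summand is $\mu Q$,
and the other components can be numbered in $(t-1)!$ ways. For given $D_j$
and $m_j$, the other points can be distributed in
$\binom{r-3}{r_1-2,r_2,\dots,r_t}$ ways.

Otherwise let $p_1\in X_1$ and $p_2\in X_2$. The summand is $-\mu P$, there
are $(t-2)!$ numberings, and there are
$\binom{r-3}{r_1-1,r_2-1,r_3,\dots,r_t}$ distributions.

In both cases there are $N_{m_j}(D_j)$ choices for $X_j$. The end at which
it is glued is unique if $m_j\ge2$, and can be chosen in $(D_j\cdot E)$
ways if $m_j=1$. This proves

\begin{thm}\label{Fn}
On $\F_n$, formula \eqref{eqFn} holds for every admissible class $D$ with
$r_0(D)\ge3$.
\end{thm}

For example, take $D=2C$ on $\F_3$. The first sum in \eqref{eqFn} is $135$,
the terms with $t=2$ give $24$, and those with $t=3$ give $48$. So
$N(2C)=207/3=69$, in agreement with Theorem~\ref{2C}.

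\end{document}
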